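\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Global bifurcation of homoclinic solutions across spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C37, 34C23, 35Q55}
\keywords{Homoclinic orbits, essential spectrum, global bifurcation, gap solitons}

\begin{document}

\begin{abstract}
For reversible periodic Hamiltonian systems in the plane with a convex superquadratic nonlinearity, we prove that connected branches of homoclinic solutions bifurcate from the essential spectrum and cross the whole of each spectral gap. This covers the gap solitons of the focusing and defocusing periodic Schr\"odinger equations on the line. Without reversibility the conclusion is false.
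\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global structure of the set of solutions of a Hamiltonian system with one degree of freedom and $1$-periodic coefficients,
\begin{equation}\label{1.1}
Jx'(t)=\{A(t)+\lambda B(t)\}x(t)+\nabla W(t,x(t)),
\end{equation}
which satisfy
\begin{equation}\label{1.2}
\lim_{|t|\to\infty}x(t)=0 .
\end{equation}
Here $\lambda$ is a real parameter and $W$ vanishes to order higher than two at $x=0$. The basic example is
\begin{equation}\label{1.3}
-u''+V(t)u\mp\Gamma(t)|u|^{q-2}u=\lambda u,\qquad \Gamma>0,\quad q>2 .
\end{equation}
For $\lambda$ in a gap of the spectrum of $-d^2/dt^2+V$, its homoclinic solutions are called gap solitons.

Secchi and Stuart \cite{SS} used degree theory to obtain global branches of homoclinic solutions of asymptotically periodic Hamiltonian systems; see \cite{LPS} for a recent extension. Their branches start at an eigenvalue of odd multiplicity. They are followed in an interval which is free of essential spectrum and in which the periodic limit systems have no homoclinic solutions. For a periodic system this approach breaks down twice. There are no eigenvalues, so a branch has to come out of the essential spectrum. Moreover the system is its own limit, so properness fails, and along a branch a solution might split into bumps which move apart.

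Variational methods give solutions for each $\lambda$ in a gap \cite{CES,AL,TW,Pa} and at the far edge of the gap \cite{BD}. They also give sequences of solutions tending to zero at an edge \cite{KS,HKS,St}. They do not show that these solutions form connected sets. Amplitude equations describe the solutions close to an edge \cite{IW,Pe}, and computations such as those in \cite{PSK} show two branches continuing from there through the gap. Global continua issuing from the bottom of the spectrum are known for problems with positive solutions, see for instance \cite{To,Zh}. In a finite gap the solutions change sign infinitely often, and we know of no earlier proof that a branch crosses the gap.

We prove this for reversible systems. For \eqref{1.3}, with $V$ and $\Gamma$ continuous, even and periodic, the result is the following.

\emph{In the focusing case (upper sign), two connected sets of solutions bifurcate from the upper edge of every gap, and each of them contains a solution for every $\lambda$ in the gap. In the defocusing case the same happens from the lower edge of every finite gap.}

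No smallness or non-degeneracy is assumed, and no alternative is left undecided. The general statement is Theorem \ref{main}. It also shows that the branches end at non-trivial homoclinic solutions on the opposite edge of a finite gap. Bifurcation always takes place in the uniform norm, and by Theorem \ref{rate} it takes place in $H^1$ exactly when $q<6$. Proposition \ref{counter} shows that reversibility cannot be omitted. The method is confined to one degree of freedom, and we do not claim that the branches are unique or smooth.

Properness is replaced by a nodal property. We take the Wronskian of a solution with the decaying Floquet solution of the linear system, remove the exponential factor, and require the result to be positive and to decrease from each period to the next. Convexity of $W$ makes this property robust, and Theorem \ref{compact} shows that it excludes splitting. Counting zeros of Wronskians in a gap is the idea of renormalized oscillation theory \cite{GST}. Comparing a solution with its translates is familiar from Aubry--Mather theory \cite{Ba}. Our shooting argument is modelled on \cite{BLP}.

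\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $R=\diag(1,-1)$.
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean scalar product and norm of $\R^2$, and $x\wedge y=x_1y_2-x_2y_1$. Thus $x\wedge J^{-1}y=\langle x,y\rangle$.
\item $\arg y$ is a continuous polar angle of a curve $y$ in $\R^2\setminus\{0\}$.
\item $H^1=H^1(\R,\R^2)$, and $C_d$ is the space of continuous functions satisfying \eqref{1.2}, with the norm $\|\cdot\|_\infty$.
\item A continuum is a compact connected set.
\end{itemize}

\section{A review of oscillation theory for periodic systems}

The matrices $A$ and $B$ are symmetric, continuous and $1$-periodic, with $A(-t)=RA(t)R$ and $B(-t)=RB(t)R$. Two cases are treated together.
\begin{itemize}
\item[(F)] \emph{First order systems.} $B(t)$ is positive definite. We set $\Pi=I$.
\item[(S)] \emph{Second order equations.} $A=\diag(c(t),\gamma)$ and $B=\diag(\beta(t),0)$, where $\gamma=\pm1$ and $\beta>0$. We set $\Pi=\diag(1,0)$.
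\end{itemize}
Put $M_\lambda=A+\lambda B$. If $Q(t)=\Pi Q(t)\Pi$ is continuous and $y\ne0$ solves $Jy'=(M_\lambda+Q)y$, then the zeros of $\Pi y$ are isolated. Indeed, there are none in case (F), and they are simple in case (S).

Let $M(t)$ and $N(t)$ be symmetric, and let $\Phi_M$ be the fundamental matrix of $Jy'=My$ with $\Phi_M(0)=I$. Since $\det\Phi_M=1$, every solution $y\neq0$ of $Jy'=Ny$ satisfies
\begin{equation}\label{2.1}
\frac{d}{dt}\arg(\Phi_M^{-1}y)=\frac{\langle (N-M)y,y\rangle}{\|\Phi_M^{-1}y\|^2}.
\end{equation}

A \textbf{gap} is a maximal open interval on which $Jy'=M_\lambda y$ has no characteristic multiplier on the unit circle. From now on we fix a gap $\Lambda=(a,b)$ with $-\infty\le a<b<\infty$, and $\overline\Lambda$ is its closure in $\R$. Over one period the arguments of the two Floquet solutions increase by $k\pi$, where the integer $k$ does not depend on $\lambda\in\Lambda$. The multipliers are $\sigma e^{\pm\alpha}$ with $\sigma=(-1)^k$. The function $\alpha=\alpha(\lambda)$ is continuous on $\overline\Lambda$, positive on $\Lambda$ and zero at the finite end points.

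For $1$-periodic $M$, define $g_M:\R\to\R$ by
\[
g_M(\arg y(0))=\arg y(1)-k\pi\qquad\text{where }Jy'=My .
\]
This map is increasing and $g_M-\id$ is $\pi$-periodic. We use two facts. The first follows from \eqref{2.1}, and the second from the form of a unipotent matrix.
\begin{itemize}
\item[(P1)] If $M\le N$ then $g_M\le g_N$. The inequality is strict everywhere if $\langle(N-M)y,y\rangle\not\equiv0$ for every solution $y\ne0$ of $Jy'=Ny$.
\item[(P2)] Suppose that $\sigma\Phi_M(1)$ has the eigenvalue $1$ and $g_M$ has a fixed point. Then either $g_M=\id$, or $g_M-\id$ has exactly one zero modulo $\pi$ and does not change sign.
\end{itemize}
We write $\Phi_\lambda$ and $g_\lambda$ when $M=M_\lambda$.

\begin{lemma}\label{linear}
There are $\theta_0\in\{0,\pi/2\}$ and a continuous function $\delta$ on $\overline\Lambda$ such that the fixed points of $g_\lambda$ are $\theta_0\pm\delta(\lambda)$ modulo $\pi$. For $\lambda\in\Lambda$ we have $0<\delta<\pi/2$, and $\theta_0+\delta$ is the direction of the solution which decays at $+\infty$. Furthermore $\delta(b)=0$, $g_b\ge\id$, and $\delta(a)=\pi/2$ if $a$ is finite.
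\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, we have $g_\lambda<\id$ exactly on the open arc of $\R/\pi\mathbb Z$ that leads counterclockwise from the unstable to the stable direction. The symmetry $y(t)\mapsto Ry(-t)$ exchanges these directions, so the arc has the form $(\theta_0-\delta,\theta_0+\delta)$. By (P1) the arcs decrease as $\lambda$ increases, and $\theta_0$ is constant. The map $g_b$ exceeds the identity somewhere, by (P1), and has a fixed point, by continuity. By (P2), $g_b\geq\id$ and this fixed point is unique modulo $\pi$. As $g_b\le\id$ on the intersection of the closed arcs, $\delta\to0$ as $\lambda\to b$. The same argument for the complementary arcs applies at $a$.
\end{proof}

Let $v=(\cos\theta_0,\sin\theta_0)$, and let $R_0=\pm R$ be the reflection which fixes $v$. For $\lambda\in\overline\Lambda$ set
\[
p(t)=e^{\alpha t}\Phi_\lambda(t)\big(\cos(\theta_0+\delta),\sin(\theta_0+\delta)\big),\qquad p^*(t)=R_0\,p(-t).
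\]
These are the periodic parts of the Floquet solutions, and they depend continuously on $\lambda$. They are fixed by the shift
\[
(Sx)(t)=\sigma x(t+1).
\]

\section{The functional setting}

We make the following hypotheses on the nonlinearity. Derivatives are taken with respect to $x$.
\begin{itemize}
\item[(H1)] $W$, $\nabla W$ and $D^2W$ are continuous on $\R\times\R^2$ and $1$-periodic in $t$. They vanish at $x=0$, and
\[
W(t,x)=W(t,\Pi x)=W(t,-x)=W(-t,Rx).
\]
\item[(H2)] If $\Pi x\ne0$ and $\Pi y\ne0$, then $\langle\nabla W(t,x),x\rangle>0$ and
\[
\langle\nabla W(t,x),y\rangle^2<\langle\nabla W(t,x),x\rangle\,\langle D^2W(t,x)y,y\rangle .
\]
\item[(H3)] $W(t,x)/\|\Pi x\|^2\to\infty$ as $\|\Pi x\|\to\infty$, uniformly in $t$. In case (F), there is also a constant $C$ such that $\|x\|\,\|\nabla W(t,x)\|\le C\langle\nabla W(t,x),x\rangle$ for $\|x\|\ge1$.
\end{itemize}

\noindent\textbf{Remarks.} (1) In case (S), put $f=\partial W/\partial x_1$. Then \eqref{1.1} is
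\begin{equation}\label{3.1}
-\gamma u''=\{c(t)+\lambda\beta(t)\}u+f(t,u),\qquad x=(u,-\gamma u'),
\end{equation}
and (H2) is the usual superlinearity condition $\partial_uf>f/u>0$ for $u\ne0$.

(2) In case (F), (H2) and (H3) hold if $W$ is homogeneous of degree $q>2$ and its Hessian is positive definite for $x\neq0$.

(3) By (H2), $W$ is convex. The substitution $(\lambda,x)\mapsto(-\lambda,Rx)$ reduces concave nonlinearities to convex ones.

\medskip
If $x$ solves \eqref{1.1}, so do $Sx$ and $R_0x(-t)$. In particular $x(0)\in\R v$ implies $x(-t)=R_0x(t)$. To each solution we associate the functions
\[
\xi_x(t)=x(t)\wedge p(t),\qquad d_x(t)=\xi_x(t+1)-\xi_x(t)=(Sx-x)(t)\wedge p(t).
\]
The next two lemmas, and Lemmas \ref{unstable} and \ref{closed}, use only (H1) and (H2).

\begin{lemma}\label{cross}
Let $x\ne y$ be solutions of \eqref{1.1} on an open interval, with the same $\lambda\in\overline\Lambda$. Then $\arg\Phi_\lambda^{-1}(x-y)$ is strictly increasing. Consequently $\xi_x$ changes sign at each of its zeros unless $x=0$, and $d_x$ changes sign at each of its zeros unless $Sx=x$.
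\end{lemma}

\begin{proof}
The difference $w=x-y$ solves $Jw'=(M_\lambda+Q)w$, where $Q=\int_0^1D^2W(t,y+rw)\,dr$. By (H2), $\langle Qw,w\rangle>0$ except at the isolated zeros of $\Pi w$. Now use \eqref{2.1} and the identity $w\wedge p=e^{\alpha t}(\Phi_\lambda^{-1}w)\wedge p(0)$.
\end{proof}

\begin{lemma}\label{symm}
There is a unit vector $v_1$ with the following properties. Let $\lambda\in\Lambda$ and let $x$ be a solution with $x(0)=sv$, $s>0$.
\begin{itemize}
\item[(i)] If $\xi_x>0$ on $[0,T)$, then for $|t|<T$ the vector $x(t)$ lies in the open convex sector bounded by $p^*(t)$ and $p(t)$, and $\xi_x(t)>0$. If $x(T)$ is defined, also $\xi_x(-T)>0$.
\item[(ii)] If $x(1/2)$ is defined, $d_x(-1/2)$ has the sign of $x(1/2)\wedge v_1$, and it vanishes only if $Sx=x$.
\item[(iii)] $\Phi_\mu(1/2)v\wedge v_1>0$ for all $\mu\in\overline\Lambda\setminus\{b\}$.
\end{itemize}
\end{lemma}

\begin{proof}
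(i) The angle $\vartheta=\arg\Phi_\lambda^{-1}x$ is increasing, and $\vartheta-\theta_0$ is odd. Hence $|\vartheta-\theta_0|<\delta$ on $(-T,T)$. Now $\xi_x>0$ as long as $\delta-\pi<\vartheta-\theta_0<\delta$, and $\delta-\pi<-\delta$.

(ii) By symmetry $\xi_x(-t)=-x(t)\wedge p^*(t)$, so
\[
d_x(-1/2)=x(1/2)\wedge\{p(1/2)+p^*(1/2)\}.
\]
The vector in braces equals $(I+\sigma R_0)p(1/2)$ and so lies on the axis of the reflection $\sigma R_0$. It is not zero, because $p$ and $p^*$ are independent for $\lambda\in\Lambda$. By continuity it is a positive multiple of a unit vector $v_1$ independent of $\lambda$. If $x(1/2)\wedge v_1=0$, then $\sigma x(1/2)=R_0x(1/2)=x(-1/2)$, and $Sx=x$ by uniqueness.

(iii) The computation in (ii) applies to the linear solution $y=\Phi_\mu v$, for which $\xi_y=e^{\alpha t}\sin\delta$. This gives (iii) for $\mu\in\Lambda$, and the weak inequality at $a$. Equality at $a$ would give $Sy=y$, whereas $\theta_0$ is not a fixed point of $g_a$.
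\end{proof}

\begin{definition}\label{primary}
Let $\lambda\in\Lambda$. A solution $x$ of \eqref{1.1} on $\R$ is \textbf{primary} if $x(0)=sv$ for some $s>0$ and
\[
\xi_x(t)>0\ \text{ for }t\ge0,\qquad \xi_x(t+1)<\xi_x(t)\ \text{ for }t\ge-1/2 .
\]
The set of all such pairs $(\lambda,x)$ is denoted by $\cP$.
\end{definition}

Decay at infinity is not part of the definition. It will be proved in Theorem \ref{compact}. The growth condition (H3) enters only through the next lemma. For the solution with $x(0)=sv$, let $\tau=\tau(\lambda,s)\in(0,\infty]$ be the first positive zero of $\xi_x$.

\begin{lemma}\label{bounds}
Let $K\subset\overline\Lambda$ be a compact interval.
\begin{itemize}
\item[(i)] The primary solutions with $\lambda\in K$ are uniformly bounded on $\R$.
\item[(ii)] Suppose that $K\subset\Lambda$. After a modification of $W$ which preserves (H1), (H2) and the primary solutions with $\lambda\in K$, the following holds for $\lambda\in K$. The solution with $x(0)=sv$ exists on $[-\tau,\tau]$ if $\tau<\infty$, and on $\R$ otherwise. Moreover $\tau<1/2$ for all large $s$, uniformly in $\lambda$.
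\end{itemize}
\end{lemma}

\begin{proof}
See the Appendix. A modification is needed only in case (S) with $\gamma=-1$.
\end{proof}

\section{Compactness}

The first step is to show that a solution with $d_x<0$ cannot remain for long near a non-zero periodic solution.

\begin{lemma}\label{unstable}
Let $\lambda\in\overline\Lambda$ and let $P\ne0$ be a solution with $SP=P$ and $\xi_P\ge0$. There is $L>0$ with the following property. If $x_j$ are solutions for parameters $\lambda_j\to\lambda$ in $\overline\Lambda$, with $x_j(0)\to P(0)$ and $Sx_j\ne x_j$, then $d_{x_j}$ takes positive values on $[0,L]$ for all large $j$.
\end{lemma}

\begin{proof}
Define
\[
Q_0=\frac{\nabla W(t,P)\,\nabla W(t,P)^T}{\langle\nabla W(t,P),P\rangle},\qquad Q_1=D^2W(t,P),
\]
with $Q_0=0$ where $\Pi P=0$. By (H2), $0\le Q_0\le Q_1$. Both matrices are continuous and $1$-periodic, and $JP'=(M_\lambda+Q_0)P$. Let $G_i=g_{M_\lambda+Q_i}$.

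By Lemma \ref{cross}, $\xi_P>0$ everywhere. Hence $\arg P$, like $\arg p$, increases by $k\pi$ over a period, and $G_0$ fixes $\arg P(0)$. Since $SP=P$, (P2) applies to $G_0$. At the angle $\theta_0+\delta$, which differs from $\arg P(0)$ modulo $\pi$, we have $G_0\ge g_\lambda=\id$. Therefore $G_0\ge\id$ everywhere.

By (H2), $\langle(Q_1-Q_0)y,y\rangle>0$ whenever $\Pi P\neq0$ and $\Pi y\ne0$. So (P1) gives $G_1>G_0\geq\id$. Thus, for every solution $y\ne0$ of $Jy'=(M_\lambda+Q_1)y$, the angle $\arg y-\arg p$ gains at least a fixed positive amount in each period. Choose an integer $L$ such that it gains $2\pi$ on $[0,L]$. Then $y\wedge p$ takes positive values on $[0,L]$.

Finally, $w_j=Sx_j-x_j$ solves a linear system whose matrix tends to $M_\lambda+Q_1$ uniformly on $[0,L]$. Every subsequence of $w_j/\|w_j(0)\|$ has a further subsequence converging to such a solution $y$. Since $d_{x_j}=w_j\wedge p$, the result follows.
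\end{proof}

\begin{lemma}\label{closed}
Let $\lambda_j\to\lambda\in\Lambda$, $s_j\to s>0$ and $T_j\to\infty$. Suppose that the solutions with $x_j(0)=s_jv$ satisfy $\xi_{x_j}>0$ on $[0,T_j)$ and $d_{x_j}<0$ on $[-1/2,T_j-1)$. If the solution with parameter $\lambda$ and $x(0)=sv$ exists on $\R$, then it is primary.
\end{lemma}

\begin{proof}
We have $\xi_x\ge0$ on $\R$, by Lemma \ref{symm}(i), and $d_x\le0$ on $[-1/2,\infty)$. Lemma \ref{cross} gives $\xi_x>0$, and Lemma \ref{unstable} excludes $Sx=x$. Hence $d_x$ has no zero in $(-1/2,\infty)$, by Lemma \ref{cross}, and none at $-1/2$, by Lemma \ref{symm}(ii).
\end{proof}

\begin{theorem}\label{compact}
Suppose that (H1) to (H3) hold. Then $\cP\subset\Lambda\times H^1$. If $(\lambda_j,x_j)\in\cP$ and $\lambda_j\to\lambda\in\overline\Lambda$, a subsequence of $x_j$ converges in $C_d$ to a solution $x$ of \eqref{1.1}\eqref{1.2}. Moreover:
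\begin{itemize}
\item[(1)] $x=0$ if and only if $\lambda=b$;
\item[(2)] if $\lambda\in\Lambda$, then $x$ is primary and the convergence holds in $H^1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{bounds}(i), the functions $x_j$ and $x_j'$ are uniformly bounded. Let $\Omega$ be the set of locally uniform limits of sequences $S^{n_i}x_{j_i}$ with $j_i\to\infty$ and $n_i\to+\infty$. It consists of bounded solutions for the parameter $\lambda$. It is invariant under $S^{\pm1}$ and, by a diagonal argument, closed under locally uniform limits. Every $y\in\Omega$ satisfies $\xi_y\ge0$ and $d_y\le0$ on $\R$.

We claim that $\Omega=\{0\}$. Take $y\in\Omega$ and let $P\in\Omega$ be a limit point of $S^{-n}y$ as $n\to\infty$. The sequence $\xi_y(t-n)$ is bounded and non-decreasing, so it converges to $\xi_P(t)$. Hence $d_P\equiv0$, and $SP=P$ by Lemma \ref{cross}. If $P\ne0$, we apply Lemma \ref{unstable} to the translates of primary solutions which converge to $P$, and contradict Definition \ref{primary}. So $P=0$ and $0\le\xi_y\le\xi_P=0$. By Lemma \ref{cross}, $y=0$.

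Applied to a constant sequence, the claim shows that each primary solution tends to zero at $+\infty$, and by symmetry at $-\infty$. Applied to the given sequence, it shows that $x_j(t)\to0$ as $|t|\to\infty$ uniformly in $j$. So a subsequence converges in $C_d$ to a solution $x$, with $x(0)=sv$ and $s\geq0$.

If $\lambda=b$, then $p(0)=v$. Thus $\xi_x(0)=0$ while $\xi_x\ge0$ on $\R$, and $x=0$ by Lemma \ref{cross}. If $\lambda<b$ and $s=0$, then $x_j(1/2)/\|x_j(0)\|\to\Phi_\lambda(1/2)v$. By Lemma \ref{symm}(ii) and (iii), $d_{x_j}(-1/2)>0$ for large $j$, which is false. This proves (1).

If $\lambda\in\Lambda$, then $x$ is primary by Lemma \ref{closed}. Each $x_j$ solves $Jx_j'=(M_\lambda+Q_j)x_j$ with $Q_j(t)$ uniformly small for large $j$ and $|t|$. The system $Jy'=M_\lambda y$ has an exponential dichotomy, and this persists on half-lines, with uniform constants, under uniformly small perturbations \cite{Co}. Hence $x_j$ and $x_j'$ decay exponentially, uniformly in $j$. This gives both $\cP\subset\Lambda\times H^1$ and the convergence in $H^1$.
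\end{proof}

\section{Global branches}

We shall use two standard facts about continua; see \cite{Ku}.
\begin{itemize}
\item[(T1)] If a compact subset of a closed rectangle meets every path from the bottom side to the top side, it contains a continuum joining the two vertical sides.
\item[(T2)] In a compact metric space, every sequence of continua has a subsequence converging to a continuum in the Hausdorff metric. A continuum containing two given points contains a minimal subcontinuum with this property, and the latter remains connected when the two points are removed.
\end{itemize}

\begin{theorem}\label{main}
Suppose that (H1) to (H3) hold and let $(a,b)$ be any gap with $b<\infty$. Then $\cP\subset\R\times H^1$ has a connected component $\cC$, consisting of non-trivial solutions of \eqref{1.1}\eqref{1.2} symmetric about $t=0$, with the following properties.
\begin{itemize}
\item[(1)] $\cC$ contains a solution for every $\lambda\in(a,b)$. Its part over any compact subinterval is compact.
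\item[(2)] $\|x\|_\infty\to0$ as $\lambda\to b$ with $(\lambda,x)\in\cC$.
\item[(3)] If $a$ is finite, the closure of $\cC$ in $\R\times C_d$ is a continuum which joins $(b,0)$ to a non-trivial homoclinic solution at $\lambda=a$. It contains no trivial solution other than $(b,0)$.
\end{itemize}
There is a second connected set with the properties (1) to (3), consisting of solutions symmetric about $t=1/2$.
\end{theorem}

\begin{proof}
By Theorem \ref{compact}, the map $(\lambda,x)\mapsto(\lambda,\|x(0)\|)$ is a homeomorphism of $\cP$ onto a subset of $\Lambda\times(0,\infty)$, and we identify the two sets. Fix a compact interval $K\subset\Lambda$ and modify $W$ as in Lemma \ref{bounds}(ii). For $(\lambda,s)\in K\times(0,\infty)$, let $x$ be the solution with $x(0)=sv$. Since $\xi_x$ changes sign at a finite $\tau$, the function $\tau$ is continuous with values in $(0,\infty]$. Consider the set
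\[
\cO=\{(\lambda,s):\ \tau<\infty\ \text{ and }\ d_x<0\text{ on }[-1/2,\tau-1]\},
\]
where the last condition is void if $\tau<1/2$. It is open in $K\times(0,\infty)$.

We claim that $\partial\cO\subset\cP$. Let $(\lambda,s)$ be a limit of points of $\cO$. If $\tau=\infty$, then $x$ is primary by Lemma \ref{closed}. If $\tau<1/2$, the point is in $\cO$. Suppose that $1/2\le\tau<\infty$. By Lemma \ref{symm}(i),
\[
d_x(\tau-1)=-\xi_x(\tau-1)<0 .
\]
In particular $Sx\ne x$. By continuity, $d_x\le0$ on $[-1/2,\tau-1]$. Lemma \ref{cross} excludes interior zeros, and Lemma \ref{symm}(ii) excludes a zero at $-1/2$. So the point again belongs to the open set $\cO$, and the claim is proved.

By Lemma \ref{bounds}(ii), $K\times\{s_2\}\subset\cO$ for large $s_2$. As $s\to0$ we have $x/s\to\Phi_\lambda v$ on $[-1,1]$, uniformly for $\lambda\in K$. Hence $\tau>1/2$ and $d_x(-1/2)>0$ for small $s$, and $K\times\{s_1\}$ misses $\cO$ for small $s_1$. By (T1), $\partial\cO$ contains a continuum whose projection is $K$. It lies in $\cP$, which was not affected by the modification of $W$.

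By Theorem \ref{compact}, $\cP$ is compact over compact subintervals of $\Lambda$. So it can be compactified by two points, one for $\lambda\to a$ and one for $\lambda\to b$. Let $K$ increase to $\Lambda$. The first part of (T2) gives a continuum containing both added points. The second part then gives a connected subset of $\cP$ whose projection is $\Lambda$. Let $\cC$ be the component containing it. It is closed in $\cP$, and the remaining statements in (1) to (3) follow from Theorem \ref{compact}.

All our hypotheses are invariant under the translation $t\mapsto t+1/2$, which gives the second set.
\end{proof}

\noindent\textbf{Remarks.} (1) The two branches are distinct, even up to sign and integer translations. A solution with two centres of symmetry has a periodic norm and cannot be a non-trivial homoclinic.

(2) In case (S), $\xi_x$ is a multiple of the Wronskian of $u$ with the decaying Floquet solution. So, all along $\cC$, the zeros of $u$ interlace with those of that solution.

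\medskip
To decide whether bifurcation occurs in $H^1$, we need the order of $W$ at the origin.
\begin{itemize}
\item[(H4)] $\nabla W(t,x)=\nabla W_0(t,x)+o(\|x\|^{q-1})$ as $x\to0$, uniformly in $t$. Here $W_0$ and $\nabla W_0$ are continuous, $W_0$ is homogeneous of degree $q>2$ in $x$, and $W_0>0$ when $\Pi x\ne0$.
\end{itemize}

\begin{theorem}\label{rate}
Suppose that (H1) to (H4) hold. For $(\lambda,x)\in\cP$ with $\lambda$ close to $b$, the quotients
\[
\|x\|_\infty\,/\,(b-\lambda)^{\frac1{q-2}}\qquad\text{and}\qquad \|x\|_{H^1}^2\,/\,(b-\lambda)^{\frac2{q-2}-\frac12}
\]
lie between two positive constants. Thus $\cC\cup\{(b,0)\}$ is connected in $\R\times H^1$ if and only if $q<6$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

The threshold $q<6$ agrees with the one found for bifurcating sequences in the variational theory \cite{HKS,St}.

\section{Examples}

Let $V$ be continuous, even and $1$-periodic. Let $f(t,u)$ be even and $1$-periodic in $t$ and odd in $u$, with $f$ and $\partial_uf$ continuous. Assume that $\partial_uf(t,0)=0$, that $\partial_uf>f/u>0$ for $u\ne0$, and that $f/u\to\infty$ as $|u|\to\infty$, uniformly in $t$. The nonlinearity in \eqref{1.3} is an example.

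\begin{corollary}
Let $G$ be a gap in the spectrum of $-d^2/dt^2+V$, that is, a component of its complement in $\R$.
\begin{itemize}
\item[(1)] The equation $-u''+Vu-f(t,u)=\lambda u$ has two connected sets of non-trivial solutions in $\R\times H^2(\R)$, each projecting onto $G$, along which $\|u\|_\infty\to0$ as $\lambda\to\sup G$.
\item[(2)] If $G$ is bounded, the same holds for $-u''+Vu+f(t,u)=\lambda u$, with $\|u\|_\infty\to0$ as $\lambda\to\inf G$.
\end{itemize}
The solutions in the first set are even or odd about $t=0$, and those in the second are even or odd about $t=1/2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to \eqref{3.1} with $\beta=1$. For (1) take $\gamma=1$ and $c=-V$. For (2) take $\gamma=-1$ and $c=V$, and replace $\lambda$ by $-\lambda$.
\end{proof}

In the same way, case (F) covers every gap of the nonlinear Dirac system with Hamiltonian
\[
\tfrac12\{\lambda-V(t)\}\|x\|^2+\tfrac12m(t)(x_1^2-x_2^2)\pm\Gamma(t)\|x\|^q,
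\]
where $q>2$ and $V$, $m$ and $\Gamma>0$ are continuous, even and $1$-periodic.

Our last example shows that the symmetry in $t$ is needed. It is in the spirit of B\"ohme's example \cite{Bo} of variational bifurcation without a branch.

\begin{proposition}\label{counter}
There is a smooth $f$, having all the properties above except evenness in $t$, such that no connected set in $\R\times H^2(\R)$ of non-trivial solutions of $-u''-f(t,u)=\lambda u$ contains both a solution with $\lambda=-8$ and one with $\lambda=-1/2$.
\end{proposition}

\begin{proof}
Write $\lambda=-\kappa^2$ and $K=\{\kappa>0:1/2\le\kappa^2\le8\}$. The equation with $f=u^3$ has the solution $u_\kappa=\sqrt2\,\kappa\operatorname{sech}\kappa t$, and $u_\kappa\le4$ for $\kappa\in K$. We take
\[
f=u^3+\varepsilon\,\partial_uF,\qquad F=h_1(u)\sin2\pi t+\eta\,h_2(u)\sin4\pi t .
\]
Here $h_1$ and $h_2$ are smooth, even and compactly supported, and on $[-5,5]$ they are linear combinations of $u^4,u^6,u^8$. For small $\varepsilon$, $f$ has the required properties. Put
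\[
L(\kappa,\theta)=\int_\R F(t+\theta,u_\kappa(t))\,dt=c_1(\kappa)\sin2\pi\theta+\eta\,c_2(\kappa)\sin4\pi\theta .
\]
The integrals $I_n=\int_\R u_\kappa^n\cos\omega t\,dt$ satisfy
\[
I_2=\frac{2\pi\omega}{\sinh(\pi\omega/2\kappa)},\qquad I_{n+2}=\frac{2(\omega^2+n^2\kappa^2)}{n(n+1)}\,I_n .
\]
We can therefore choose $h_1,h_2$ so that on $K$ the function $c_1$ has the sign of $(\kappa^2-2)(\kappa^2-6)$ and $c_2$ has the sign of $\kappa^2-4$.

On the cylinder $K\times\R/\mathbb Z$, let $\Gamma_+$ be the closed curve on which $\kappa^2=1$ where $\cos2\pi\theta\ge0$ and $\kappa^2=3$ where $\cos2\pi\theta\le0$, completed by two segments at $\theta=1/4$ and $\theta=3/4$. Define $\Gamma_-$ likewise, with $5$ and $7$ in place of $1$ and $3$. Each curve separates the two ends of the cylinder. We have
\[
\partial_\theta L=2\pi(c_1\cos2\pi\theta+2\eta c_2\cos4\pi\theta).
\]
On $\Gamma_+$ the first term is non-negative. The second is positive where $|\cos2\pi\theta|<1/\sqrt2$, and elsewhere it is dominated by the first if $\eta>0$ is small. Fix such an $\eta$, so that $\partial_\theta L>0$ on $\Gamma_+$ and, similarly, $\partial_\theta L<0$ on $\Gamma_-$.

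We now use Melnikov's method \cite[\S4.5]{GH}. For small $\varepsilon>0$ and $\kappa\in K$, the non-zero solutions tending to zero at $-\infty$ are, up to sign, a family $u^-_{\kappa,\theta}$. Here $\theta\in\R$ is the first critical point, and $u^-_{\kappa,\theta}$ is close to $u_\kappa(\cdot-\theta)$ on $(-\infty,\theta]$. Define $u^+_{\kappa,\theta}$ in the same way at $+\infty$. The function $D(\kappa,\theta)=u^-_{\kappa,\theta}(\theta)-u^+_{\kappa,\theta}(\theta)$ is continuous on the cylinder. It has the sign of the difference of the two energies at time $\theta$, which is $\varepsilon\partial_\theta L+O(\varepsilon^2)$. So $D>0$ on $\Gamma_+$ and $D<0$ on $\Gamma_-$ for small $\varepsilon$.

Each non-trivial homoclinic solution with $\kappa\in K$ determines continuously a point $(\kappa,\theta)$ of the cylinder. We have $D=0$ there exactly when the solution has only one critical point. This property is open among homoclinic solutions, since the local stable and unstable manifolds consist of monotone solutions. Hence the sign of $D$, with values in $\{-1,0,1\}$, is locally constant on the set of solutions.

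A solution with $D\le0$ cannot lie over $\Gamma_+$, and one with $D>0$ cannot lie over $\Gamma_-$. Call a solution \emph{low} if it lies on the side of smaller $\kappa$ of the curve forbidden to it, or if $\lambda>-1/2$. Call all other solutions \emph{high}. Both classes are open. All solutions with $\lambda=-1/2$ are low and all those with $\lambda=-8$ are high.
\end{proof}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{bounds}.} As long as $\xi_x>0$, the angle $\arg x-\arg p$ remains in an interval of length $\pi$. So the oscillation of $\arg x$ on time intervals of length $1/2$ is bounded by a constant depending only on $K$.

\emph{Case (F), and case (S) with $\gamma=1$.} Write $r=\|x\|$ and $\vartheta=\arg x$. Then
\[
r^2\vartheta'=\langle M_\lambda x+\nabla W(t,x),x\rangle .
\]
First, a solution cannot blow up in finite time while $\vartheta$ stays bounded. In case (F) we have $\vartheta'\ge-C$, and (H3) gives $|r'|/r\le C(C+\vartheta')$ where $r\ge1$, which bounds $r$. In case (S), $\vartheta'=1$ at each zero of $u$, so $u$ has finitely many zeros. We may suppose that $u>0$ near the end point. Then $u''\le Cu$, so $u$ is bounded, and hence so is $x$.

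Second, large solutions rotate fast. By convexity and (H3), for every $N$ we have $\langle\nabla W,x\rangle\ge W\geq N\|\Pi x\|^2-C_N$. So, for any $N\ge1$ and all sufficiently large $r$,
\[
\vartheta'\ge N\ \text{ in case (F)},\qquad \vartheta'\ge\tfrac12(\sin^2\vartheta+N\cos^2\vartheta)\ \text{ in case (S)}.
\]
In both cases the gain of $\vartheta$ over an interval of length $1/2$ tends to infinity with the minimum of $r$ on that interval.

Now take a sequence of solutions on intervals of length $1/2$, with $\lambda_j\in K$ and with uniformly bounded oscillation of $\vartheta$. By periodicity we may assume that the intervals converge. By the second observation, the minima of $r$ are bounded. Along a subsequence, the data at the minimum points converge to those of a solution. This solution is zero or has bounded argument, so by the first observation it exists on the whole closed limit interval. By continuous dependence, the subsequence is uniformly bounded. Thus there is a uniform bound for all solutions with $\xi_x>0$ in the interior of an interval of length $1/2$. This and the first observation give (i) and (ii), with no modification of $W$.

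\emph{Case (S) with $\gamma=-1$.} Here $x=(u,u')$ and $u''=(c+\lambda\beta)u+f(t,u)$. The unbounded gap of this Hill equation has $b=+\infty$, so $\Lambda$ is a finite gap and the Floquet solutions have zeros. Their argument decreases at each zero, so $k\le-1$.

Choose $U_0$ such that $c+\lambda\beta+f/u>0$ for $|u|\ge U_0$ and $\lambda\in K$. For a primary solution, $\arg x-\arg p$ is bounded on $\R$, so $u$ has zeros accumulating at $\pm\infty$. As $|u|$ has no local maximum above $U_0$, we get $|u|\le U_0$. The equation then bounds $u'$, which proves (i).

For $U>U_0$, replace $f$ for $u>U$ by $f(t,U)+\partial_uf(t,U)(u-U)$, keeping it odd. This preserves (H1), (H2) and the bound $|u|\le U_0$, so the primary solutions are unchanged. All solutions are now global. As $s\to\infty$, $u/s$ converges in $C^1[0,1/2]$, uniformly in $\lambda\in K$, to the solution of
\[
z''=\{c+\lambda\beta+\partial_uf(t,U)\}z,\qquad (z(0),z'(0))=v .
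\]
Given $N$, the coefficient exceeds $N^2$ if $U$ is large. Then $z,z'>0$ on $(0,1/2]$ and $z'(1/2)\ge N\tanh(N/2)\,z(1/2)$. So we can make $\arg x(1/2)$ as close to $\pi/2$ as we please, by taking first $U$ and then $s$ large.

On the other hand,
\[
\arg p^*(1/2)=2\theta_0-\arg p(-1/2)=2\theta_0+k\pi-\arg p(1/2),
\]
and $\arg p-\arg p^*<\pi$ for $\lambda\in\Lambda$. Hence $\arg p(1/2)<\theta_0+(k+1)\pi/2\le\pi/2$, with a uniform margin on $K\subset\Lambda$. Thus $\arg x-\arg p$ passes from $-\delta$ at $t=0$ to a positive value at $t=1/2$, and $\tau<1/2$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{rate}.} Put $\mu=b-\lambda$. All estimates are uniform on $\cP$ as $\mu\to0$. Recall from Theorem \ref{compact} that $\|x\|_\infty\to0$.

\emph{Step 1: coordinates.} Let $\psi=\Phi_bv$ and $v^\perp=J^{-1}v$. By Lemma \ref{linear}, $S\psi=\psi$ and $\sigma\Phi_b(1)v^\perp=v^\perp-mv$ with $m>0$. The function $\chi=\Phi_bv^\perp+mt\psi$ satisfies $S\chi=\chi$ and $\psi\wedge\chi=1$. Write $x=y_1\psi+y_2\chi$ and $r=y_2/y_1$. With $h=-\mu Bx+\nabla W(t,x)$, the system becomes
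\begin{equation}\label{7.1}
y_1'=-my_2-\langle h,\chi\rangle,\qquad y_2'=\langle h,\psi\rangle,\qquad r'=mr^2+\langle h,x\rangle/y_1^2 .
\end{equation}
Set
\[
\kappa=\int_0^1\langle B\psi,\psi\rangle\,dt,\qquad \omega=q\int_0^1W_0(t,\psi)\,dt,\qquad \rho=\sqrt{\kappa/m}.
\]
These constants are positive.

The slopes $r$ of $p$ and $p^*$ are periodic, tend to zero with $\mu$, and solve the last equation of \eqref{7.1} with $W=0$. Integration over a period gives $m\int_0^1r^2=\mu(\kappa+o(1))$ and $\int_0^1|r'|=O(\mu)$. So these slopes are $\sqrt\mu\,(\rho+o(1))$ and $-\sqrt\mu\,(\rho+o(1))$ respectively. By Lemma \ref{symm}(i), a primary solution satisfies
\begin{equation}\label{7.2}
y_1>0,\qquad |r|\le C\sqrt\mu,\qquad \xi_x=\sqrt\mu\,(\rho+o(1))y_1-(1+o(1))y_2 .
\end{equation}
In particular $\|x\|$ is comparable to $y_1$. The function $y_1$ is even.

\emph{Step 2: the amplitude.} By \eqref{7.1}, \eqref{7.2} and (H4),
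\[
|y_1'|\le C(\sqrt\mu+y_1^{q-2})y_1,\qquad r'\ge-C\mu+y_1^{q-2}\{qW_0(t,\psi)+o(1)\}.
\]
By the first inequality, $y_1$ changes by a factor $1+o(1)$ over a period. Let $I$ be an interval of integer length between $\mu^{-1/2}$ and $2\mu^{-1/2}$. Integrating the second inequality period by period, we get $\int_Iy_1^{q-2}\le C\sqrt\mu$. Returning to the first, we see that $y_1$ varies by at most a bounded factor on $I$. Hence $y_1\le C\mu^{1/(q-2)}$ on $\R$.

\emph{Step 3: the limit equation.} Take a sequence in $\cP$ with $\mu_j\to0$, times $t_j$, and numbers $\varepsilon_j>0$ with $\varepsilon_j^{q-2}/\mu_j\to\ell<\infty$. Define
\[
z_1(\zeta)=\frac{y_1(t_j+\zeta/\sqrt{\mu_j})}{\varepsilon_j},\qquad z_2(\zeta)=\frac{y_2(t_j+\zeta/\sqrt{\mu_j})}{\varepsilon_j\sqrt{\mu_j}} .
\]
Suppose that $z_1$ is uniformly bounded on intervals which exhaust $\R$. By \eqref{7.1} and \eqref{7.2}, so are $z_2$ and the derivatives of $z_1$ and $z_2$. The periodic coefficients converge weakly to their means. So a subsequence converges locally uniformly to a bounded solution on $\R$ of
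\begin{equation}\label{7.3}
\dot z_1=-mz_2,\qquad \dot z_2=-\kappa z_1+\ell\omega z_1^{q-1},\qquad z_1\ge0 .
\end{equation}
If also $t_j\sqrt{\mu_j}\to\infty$, then \eqref{7.2} and $d_x<0$ show that $\rho z_1-z_2$ is non-increasing on $\R$. The bounded orbits of \eqref{7.3} are equilibria, closed curves and at most one homoclinic loop. A linear function cannot be monotone along a closed curve or along the loop. So in this case the limit is an equilibrium.

\emph{Step 4: conclusion.} Fix $\nu>0$ with $\nu^{q-2}\omega<\kappa$. We prove three statements for small $\mu$, each by contradiction.

(a) $\max y_1>\nu\mu^{1/(q-2)}$. Otherwise take for $\varepsilon_j$ the maximum of $y_1$ and for $t_j$ a point where it is attained. Then $\ell\omega<\kappa$, and the limit $z_1$ has its maximum value $1$ at $\zeta=0$. But $\ddot z_1(0)=m(\kappa-\ell\omega)>0$.

(b) The last time $T>0$ at which $y_1=\nu\mu^{1/(q-2)}$ satisfies $T\le C\mu^{-1/2}$. Otherwise take $t_j=T_j$ and $\varepsilon_j=\mu_j^{1/(q-2)}$. The limit is an equilibrium with $\ell=1$ and $z_1=\nu$, contrary to the choice of $\nu$.

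(c) There is $L$ such that, for all $t\ge T$,
\[
\sup_{[t+L/\sqrt\mu,\,\infty)}y_1\le\tfrac12\sup_{[t,\infty)}y_1 .
\]
Otherwise this fails along a sequence with $\mu_j\to0$ and $L_j\to\infty$. Take for $\varepsilon_j$ the supremum on the right, and for $t_j$ a time in the interval on the left at which $y_1>\varepsilon_j/2$. The limit is an equilibrium with $1/2\le z_1\le1$ and $\ell\omega<\kappa$, which is impossible.

Step 2, (b) and (c) give the upper bounds for $\|x\|_\infty$ and $\|x\|_{L^2}$. The lower bounds follow from (a), since $y_1$ varies by a bounded factor on intervals of length $\mu^{-1/2}$. Finally $\|x'\|\le C\|x\|$ by \eqref{1.1}. \qed

\end{document}
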